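\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\One}{\mathbf{1}_k}
\newcommand{\inv}{^{-1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Rank rigidity for $k$-graphs]{Rank rigidity for fundamental groups of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

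\begin{abstract}
We study the fundamental groups of finite strongly connected $k$-graphs with $k \ge 2$. We prove
that a virtually compact special group is virtually such a group if and only if it is virtually a
direct product of $k$ infinite groups. We determine exactly which right-angled Artin groups, which
products of relatively hyperbolic groups and which closed orientable $3$-manifold groups occur.
Every product of $k$ finitely presented groups with infinite abelianization occurs, and does so for
a $k$-graph with one vertex. For an arbitrary finite strongly connected $k$-graph we show that the
fundamental group algebraically fibers, and we obtain sharp lower bounds for the Betti numbers of
the topological realization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A higher-rank graph, or $k$-graph, is a category whose morphisms behave like paths with a
$k$-dimensional length. Kumjian and Pask \cite{KP} defined $k$-graphs in order to bring graph
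$C^*$-algebras into one theory with the algebras that Robertson and Steger \cite{RS} had attached
to groups acting on affine buildings. The $k$-graphs that come from buildings are finite and
strongly connected. So are the one-vertex $k$-graphs of \cite{DY}, and it is under these hypotheses
that the Perron--Frobenius theory of \cite{aHLRS} applies.

Pask, Quigg and Raeburn \cite{PQR1, PQR2} attached a fundamental group to each connected $k$-graph
and used it to classify coverings. Kaliszewski, Kumjian, Quigg and Sims \cite{KKQS} built a
CW-complex $X_\Lambda$ with the same fundamental group and coverings as $\Lambda$, and obtained
four closed surfaces in this way. Kumjian, Pask, Sims and Whittaker \cite{KPSW} asked which spaces
arise, and obtained all closed surfaces and all spheres. Presentations of the fundamental group are
given in \cite{KPW}, and its role in the structure of $C^*(\Lambda)$ is studied in \cite{BKPS}. The
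realization results suggest that the topology of a $k$-graph is close to arbitrary. But the
$k$-graphs used to prove them are not strongly connected, and we know of no earlier work that
determines what can happen under that hypothesis.

In this paper we show that finite strongly connected $k$-graphs are topologically rigid. Call the
fundamental group of such a $k$-graph a \emph{$k$-graph group}, and let $k \ge 2$. Our main results
say that in several large classes of groups, being a $k$-graph group amounts to having $k$ direct
factors. A virtually compact special group is virtually a $k$-graph group if and only if it is
virtually a product of $k$ infinite groups (Theorem~\ref{thm:special}). A finitely presented
product of non-elementary relatively hyperbolic groups is a $k$-graph group if and only if at least
$k$ of the factors have infinite abelianization (Theorem~\ref{thm:rigidity}). A right-angled Artin
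group is a $k$-graph group if and only if its graph is a join of $k$ nonempty graphs
(Corollary~\ref{cor:raag}). We also decide which closed orientable $3$-manifold groups occur
(Theorem~\ref{thm:3manifold}). These statements are modeled on rank rigidity in nonpositive
curvature (see \cite{CS}), but $X_\Lambda$ need not be nonpositively curved, or even aspherical.

The obstructions come from tori. We show in Section~\ref{sec:tori} that every cycle which uses all
$k$ colors lies on a $k$-torus in $X_\Lambda$, and that such cycles can be chosen generically. In
Section~\ref{sec:diagonal} we prove two results, valid for every finite strongly connected
$k$-graph, that resemble the Lefschetz theorems of algebraic geometry. The first implies that
$k$-graph groups algebraically fiber, and the second gives sharp bounds for the Betti numbers of
$X_\Lambda$. In Section~\ref{sec:products} we realize every product of $k$ finitely presented groups
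with infinite abelianization by a one-vertex $k$-graph, and in Section~\ref{sec:rigidity} we put the
two halves together. We do not obtain a description of all $k$-graph groups; Remark~\ref{rmk:limits}
says what is left open.

\section{Background}\label{sec:background}

We write $e_1, \dots, e_k$ for the generators of the monoid $\NN^k$, put $\One = e_1 + \dots + e_k$,
and order $\ZZ^k$ coordinatewise. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d : \Lambda \to \NN^k$ such that whenever $d(\lambda) = m + n$ there is exactly one factorization
$\lambda = \mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. We put $\Lambda^n = d\inv(n)$. The elements of
$\Lambda^0$ are the \emph{vertices}, and those of $\Lambda^{e_i}$ are the \emph{edges of color $i$}.
The product $\mu\nu$ is defined when $s(\mu) = r(\nu)$, and $v\Lambda w$ is the set of paths with
range $v$ and source $w$. A \emph{cycle} at $u$ is an element of $u \Lambda u$.

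We call $\Lambda$ \emph{finite} if each $\Lambda^n$ is finite. We call it \emph{strongly connected}
if each $v \Lambda w$ and each $\Lambda^{e_i}$ is nonempty. In that case every vertex lies on cycles
of arbitrarily large degree, so $v\Lambda^n$ and $\Lambda^n v$ are nonempty for all $v$ and $n$.

An \emph{infinite path} $x$ is a compatible family of paths $x(m,n) \in \Lambda^{n-m}$ indexed by the
pairs $m \le n$ in $\NN^k$, and the shifts are given by $(\sigma^p x)(m,n) = x(m+p, n+p)$. If
$\lambda$ is a cycle of degree $n \ge \One$, then there is a unique infinite path $x$ with
$x(0,n) = \lambda$ and $\sigma^n x = x$ (see \cite[Section~2]{KP}).

The fundamental groupoid $\GG(\Lambda)$ is obtained by inverting all paths, and $[\lambda]$ denotes
the image of $\lambda$ in it. The fundamental group $\pi_1(\Lambda, u)$ is the isotropy group at $u$.
The degree extends to a functor $\delta : \GG(\Lambda) \to \ZZ^k$. If $\Lambda$ has one vertex, then
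$\pi_1(\Lambda)$ is generated by the edges, subject to the relations $ef = f'e'$ that hold in
$\Lambda$ between two-colored paths \cite[Theorem~5.5]{PQR1}.

The topological realization $X_\Lambda$ is a quotient of
$\bigsqcup_\lambda \{\lambda\} \times [0, d(\lambda)]$, and is a finite CW-complex when $\Lambda$ is
finite. We use two facts from \cite[Sections 4 and~5]{KKQS}. A morphism of $k$-graphs induces a
continuous map of realizations, and there is a natural isomorphism
$\pi_1(\Lambda, u) \cong \pi_1(X_\Lambda, u)$. We identify these two groups.

\begin{defn}
A \emph{$k$-graph group} is a group isomorphic to the fundamental group of a finite strongly
connected $k$-graph.
\end{defn}

\begin{lem}\label{lem:finite index}
A subgroup of finite index in a $k$-graph group is a $k$-graph group.
\end{lem}
\begin{proof}
By \cite[Theorem~2.8]{PQR2} the subgroup is the fundamental group of a connected covering
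$p : \Omega \to \Lambda$, and $p$ has finite fibers. Given $\lambda \in \Omega$, extend $p(\lambda)$
to a cycle $\mu$. Lifting $\mu$ permutes the fiber over $r(\mu)$, so some power of $\mu$ lifts to a
cycle that begins with $\lambda$. Thus every path in the connected $k$-graph $\Omega$ lies on a
cycle, and $\Omega$ is strongly connected.
\end{proof}

All trees in this paper are countable, and groups act on them without inversions. We write
$\partial T$ for the set of ends of $T$. \emph{Serre's lemma} \cite[I.6.5]{Serre} says that if
$g_1, \dots, g_r$ and all the products $g_i g_j$ have fixed vertices, then the $g_i$ have a common
fixed vertex.

A \emph{convergence group} is a group $H$ acting on a compact metrizable space $Z$ so that every
sequence of distinct elements has a subsequence $(h_j)$ for which there are $a, b \in Z$ with
$h_j \to a$ locally uniformly on $Z \setminus \{b\}$. If $a \neq b$, then $h_j$ is \emph{loxodromic}
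for large $j$. A loxodromic element has infinite order and virtually cyclic centralizer
\cite{Tukia}. We say that $H$ is \emph{non-elementary} if it has no finite orbit in $Z$.
Non-elementary hyperbolic and relatively hyperbolic groups are examples \cite{Bowditch}.

For a finite simple graph $\Delta$, the \emph{right-angled Artin group} $A_\Delta$ is generated by
the vertices of $\Delta$, and adjacent vertices commute. Write $\Delta = \Delta_1 * \dots * \Delta_m$,
where no $\Delta_i$ is a nontrivial join, so that $A_\Delta = \prod_i A_{\Delta_i}$. If
$g \in A_\Delta$ is not conjugate into $A_{\Delta \setminus \{v\}}$ for any vertex $v$, then the
centralizer of $g$ is isomorphic to $\ZZ^m$, by Servatius' centralizer theorem \cite{Servatius}.

\section{Tori in the topological realization}\label{sec:tori}

\begin{notn}
In this section and the next, $\Lambda$ is a finite strongly connected $k$-graph, $u$ is a vertex,
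and $G = \pi_1(\Lambda, u)$. We write $P$ for the subsemigroup
\[
P = \{[\lambda] : \lambda \in u\Lambda u \text{ and } d(\lambda) \ge \One\} \subseteq G.
\]
\end{notn}

The proof of our first result is a pigeonhole argument, of the kind used to find periodic flats in
complete square complexes \cite{Wise}.

\begin{prop}\label{prop:torus}
Let $\lambda$ be a cycle at $u$ of degree $n \ge \One$. There are a finite-index subgroup $L$ of
$\ZZ^k$ containing $n$ and a continuous map $f : \RR^k/L \to X_\Lambda$ with $f(0) = u$, such that
$f_* : L \to G$ satisfies
\[
\delta \circ f_* = \operatorname{id}_L \quad\text{and}\quad f_*(n) = [\lambda].
\]
In particular, every element of $P$ lies in a subgroup $A \cong \ZZ^k$ of $G$ on which $\delta$ is
injective.
\end{prop}
\begin{proof}
Let $Y$ be the set of infinite paths $y$ with $\sigma^n y = y$. Such a path is determined by
$y(0,n)$, so $Y$ is finite. The shifts preserve $Y$, and $\sigma^{n - e_i}$ is an inverse for
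$\sigma^{e_i}$ on $Y$. So they generate an action $\sigma$ of $\ZZ^k$ on $Y$. Let $x \in Y$ be the
path with $x(0,n) = \lambda$, and let $L$ be its stabilizer.

Make $\Sigma = (\ZZ^k/L) \times \NN^k$ into a $k$-graph by setting $d(p,m) = m$ and
$(p,m)(p+m,m') = (p,m+m')$. The map $[(p,m),t] \mapsto p + t$ is a homeomorphism of $X_\Sigma$ onto
$\RR^k/L$. The formula $(p,m) \mapsto (\sigma^p x)(0,m)$ defines a $k$-graph morphism
$\Sigma \to \Lambda$, and we let $f$ be its realization. For $m \in L \cap \NN^k$ we have
$f_*(m) = [x(0,m)]$, which has degree $m$. These $m$ generate $L$ because $n \ge \One$.
\end{proof}

To use Proposition~\ref{prop:torus} we need to know that $P$ is large. The second part of the next
lemma is a semigroup version of B.~H.~Neumann's lemma on coset coverings \cite{Neumann}.

\begin{lem}\label{lem:large}
\textup{(1)} The group $G$ is generated by a finite subset $F$ of $P$.

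\textup{(2)} The set $P$ is not contained in a finite union of left cosets of subgroups of infinite
index in $G$.
\end{lem}
\begin{proof}
For each vertex $v$ choose $\alpha_v \in u\Lambda v$ and $\beta_v \in v\Lambda u$, with
$\alpha_u = u$ and $d(\beta_v) \ge \One$. Then $G$ is generated by the elements
\begin{equation}\label{eq:generators}
[\alpha_{r(e)}][e][\alpha_{s(e)}]\inv
    = [\alpha_{r(e)} e \beta_{s(e)}]\,[\alpha_{s(e)}\beta_{s(e)}]\inv,
\end{equation}
where $e$ runs over the edges. This proves~(1).

For~(2), let $K$ have infinite index, and consider the contraction $Q = |F|\inv \sum_{g \in F} g$ on
$\ell^2(G/K)$. By strict convexity, a vector fixed by $Q$ is fixed by each $g \in F$. So it is
constant, and hence zero. The mean ergodic theorem now shows that
$N\inv \sum_{j=1}^N Q^j 1_{\{K\}} \to 0$. The value of $Q^j 1_{\{K\}}$ at $gK$ is the proportion of
the words of length $j$ in $F$ whose product lies in $gK$. All of these products lie in $P$. So if
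finitely many such cosets covered $P$, the corresponding proportions would add up to at least $1$
for every $j$, although each tends to $0$ in the mean.
\end{proof}

\begin{cor}\label{cor:trees}
If $G$ acts on a tree with no fixed vertex, then some element of $P$ is hyperbolic, and some
subgroup isomorphic to $\ZZ^{k-1}$ fixes a line pointwise.
\end{cor}
\begin{proof}
Serre's lemma, applied to $F$, gives a hyperbolic element $\gamma \in P$. The group $A$ of
Proposition~\ref{prop:torus} centralizes $\gamma$, so it acts on the axis of $\gamma$ by
translations. The kernel of this action has rank $k-1$.
\end{proof}

Next we find elements of $P$ that are generic in several senses at once. Closely related results
appear in \cite{CU, FK, KaP}; we prove the version that we need.

\begin{prop}\label{prop:generic}
Suppose that we are given finitely many data, each of which is one of the following:
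\begin{enumerate}
\item[(a)] a nonzero homomorphism $\psi : G \to \ZZ$;
\item[(b)] an action of $G$ on a tree $T$ with no finite orbit in $T \cup \partial T$;
\item[(c)] a homomorphism of $G$ onto a non-elementary convergence group.
\end{enumerate}
Then there exists $\gamma \in P$ which lies outside each kernel in~\textup{(a)}, is hyperbolic on
each tree in~\textup{(b)}, and has loxodromic image in each group in~\textup{(c)}.
\end{prop}
\begin{proof}
Call an element \emph{good} for a datum if it has the required property. To each datum attach a
symmetric subadditive function $\ell$ on $G$. In case~(a) let $\ell(g) = |\psi(g)|$, in case~(b) let
$\ell(g)$ be the distance from a base vertex $o$ to $go$, and in case~(c) let $\ell(g)$ be the word
length of the image of $g$. Say that a sequence $(g_j)$ \emph{escapes} if $\ell(g_j) \to \infty$. For
each $g$, either $(g^j)$ escapes or $\ell(g^j)$ is bounded, and the powers of a good element escape.

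We claim that if a sequence $(g_j)$ in $P$ escapes for each datum in some collection, then some
element of $P$ is good for the whole collection. Pass to a subsequence so that each datum of
type~(c) has limit points $a, b$ as in Section~\ref{sec:background}. For a datum of type~(b), pass
to a further subsequence so that, for each edge of $T$, the vertices $g_j o$ eventually stay on one
side of it. Orient each edge towards that side. At most one edge then leaves each vertex, so all
edges point towards a single vertex or end $a$. Define $b$ in the same way from the sequence
$(g_j\inv o)$.

For each datum of type (b) or~(c), the set $\{h \in G : ha = b\}$ is empty or is a left coset of the
stabilizer of $a$, which has infinite index. By Lemma~\ref{lem:large} we can choose $h \in P$ outside
all of these sets. Put $\gamma_j = hg_j$. For large $j$ this is good for the data of types (a)
and~(c). For a datum of type~(b), choose an edge that separates $ha$ from $b$. The vertex
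$\gamma_j\inv o$ is a bounded distance from $g_j\inv o$, which tends to infinity. So for large $j$
the chosen edge separates $\gamma_j o$ from $\gamma_j\inv o$, and the segments $[o, \gamma_j o]$ and
$[o, \gamma_j\inv o]$ have bounded overlap. If $\gamma_j$ had a fixed vertex, both segments would
pass through the fixed vertex nearest to $o$, and so would overlap in length at least
$\ell(\gamma_j)/2$. Hence $\gamma_j$ is hyperbolic for large $j$, and the claim is proved.

Each single datum has an escaping sequence in $P$, and therefore a good element. This is clear
for~(a), and follows from Corollary~\ref{cor:trees} for~(b). For~(c) it holds because a finite
subsemigroup of a group is a subgroup, so the image of $P$ is infinite.

Now argue by induction on the number of data. Let $g \in P$ be good for all but the last datum, and
let $h \in P$ be good for the last. If $(g^j)$ escapes for the last datum, apply the claim to it.
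Otherwise $(g^{N_j} h^j)$ escapes for all of the data, provided that $N_j$ grows quickly enough, and
we apply the claim to that sequence.
\end{proof}

\section{Diagonal cycles and cohomology}\label{sec:diagonal}

Fix $n \in \NN^k$ with $n \ge \One$. The paths with degree in $\NN n$ form a $1$-graph inside
$\Lambda$. We show that it plays the part of a generic curve in a projective variety. For complete
square complexes, fibering results of this type can be obtained from the Morse theory of \cite{BB}.

\begin{thm}\label{thm:diagonal}
The normal subgroup $\{g \in G : \delta(g) \in \ZZ n\}$ is generated by finitely many elements
$[\lambda]$ with $\lambda \in u\Lambda u$ and $d(\lambda) \in \NN n$.
\end{thm}
\begin{proof}
Let $\HH$ be the subgroupoid of $\GG(\Lambda)$ generated by the paths with degree in $\NN n$. We show
that every $g \in \GG(\Lambda)$ has the following property:
\begin{equation}\label{eq:property}
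g[\lambda] \in \HH \quad\text{whenever } \lambda \in s(g)\Lambda \text{ and }
    \delta(g) + d(\lambda) \in \ZZ n.
\end{equation}
This holds when $g$ is a vertex. Suppose that it holds for $g$. If $e$ is an edge with
$r(e) = s(g)$, then it holds for $g[e]$, because $g[e][\lambda] = g[e\lambda]$. Now let $e$ be an edge
with $s(e) = s(g)$, and let $\lambda \in r(e)\Lambda$ satisfy
$\delta(g) - d(e) + d(\lambda) \in \ZZ n$. Since $n \ge \One$, we can choose $\nu \in s(g)\Lambda$
and $\mu \in \Lambda r(e)$ such that $\delta(g) + d(\nu)$ and $d(\mu\lambda)$ lie in $\ZZ n$. Then
$d(\mu e \nu) \in \ZZ n$ as well, so
\[
g[e]\inv[\lambda] = (g[\nu])\,[\mu e \nu]\inv\,[\mu\lambda] \in \HH.
\]
Thus~\eqref{eq:property} holds for all $g$. Taking $\lambda$ to be a vertex gives
$\HH = \delta\inv(\ZZ n)$.

Let $E$ be the finite directed graph with vertices $\Lambda^0$ and edges $\Lambda^n$. We have shown
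that the subgroup in question is the image of $\pi_1(E, u)$. Any $\lambda \in \Lambda^n$ extends to a
cycle in $\Lambda$. The infinite path $x$ determined by that cycle has a finite-index group of
periods, as in the proof of Proposition~\ref{prop:torus}. So for some $j \ge 1$ the path $x(0, jn)$
is a directed cycle of $E$ that begins with $\lambda$. Hence the component of $u$ in $E$ is strongly
connected. Applying~\eqref{eq:generators} to this component shows that $\pi_1(E,u)$ is generated by
finitely many directed cycles at $u$.
\end{proof}

\begin{cor}\label{cor:fiber}
If $k \ge 2$, then $G$ maps onto $\ZZ$ with infinite finitely generated kernel. Consequently $G$ has
one end, and its first $\ell^2$-Betti number is zero.
\end{cor}
\begin{proof}
Choose a nonzero $\varphi : \ZZ^k \to \ZZ$ with $\varphi(n) = 0$. By Proposition~\ref{prop:torus},
$\delta(G)$ has finite index in $\ZZ^k$, so $\varphi \circ \delta$ has infinite cyclic image. Its
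kernel is an extension of the infinite finitely generated group of Theorem~\ref{thm:diagonal} by a
finitely generated abelian group. The last sentence follows from \cite[Th\'eor\`eme~6.8]{Gaboriau},
since $G$ contains $\ZZ^2$ and groups with infinitely many ends have positive first $\ell^2$-Betti
number.
\end{proof}

Identify $H^1(X_\Lambda; \QQ)$ with $\Hom(G, \QQ)$, and let
\[
U = \{\varphi \circ \delta : \varphi \in \Hom(\ZZ^k, \QQ) \text{ and } \varphi(n) = 0\}.
\]
This subspace has dimension $k-1$. Choose a complement $W$ for it.

\begin{thm}\label{thm:lefschetz}
The cup product gives an injection $(\QQ \oplus W) \otimes \ext U \to H^*(X_\Lambda; \QQ)$. Hence the
Betti numbers $b_j$ of $X_\Lambda$ satisfy $b_1 \ge k$ and
\begin{equation}\label{eq:betti}
b_j \ge \binom{k-1}{j} + (b_1 - k + 1)\binom{k-1}{j-1} \qquad (1 \le j \le k).
\end{equation}
\end{thm}
\begin{proof}
Let $w_1, \dots, w_r$ be a basis of $W$, and suppose that $\omega_0 + \sum_i w_i \cup \omega_i = 0$ in
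$H^*(X_\Lambda; \QQ)$, where the $\omega_i$ belong to $\ext U$. Let $\lambda$ be a cycle at $u$ whose
degree $m$ is a positive multiple of $n$, and let $f : \RR^k/L \to X_\Lambda$ be as in
Proposition~\ref{prop:torus}. The cohomology ring of the torus is $\ext \Hom(L, \QQ)$. We have
$f^*(\varphi \circ \delta) = \varphi|_L$, so $f^*$ is injective on $\ext U$.

Contraction with $m \in L$ is an antiderivation of $\ext \Hom(L, \QQ)$. It annihilates
$f^*(\ext U)$, and it sends $f^* w_i$ to $w_i([\lambda])$. Applying $f^*$ and then this contraction to
our relation gives
\[
\sum_{i=1}^r w_i([\lambda])\, \omega_i = 0 \quad\text{in } \ext U.
\]
As $\lambda$ varies, the vectors $(w_i([\lambda]))_i$ span $\QQ^r$. For otherwise some nonzero
$w \in W$ would vanish on all of the $[\lambda]$. By Theorem~\ref{thm:diagonal} it would then vanish
on $G \cap \delta\inv(\ZZ n)$, and so would belong to $U$. Hence $\omega_1 = \dots = \omega_r = 0$. It
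follows that $f^*\omega_0 = 0$, and so $\omega_0 = 0$.

Finally, $b_1 \ge k$ because $\delta(G)$ has rank $k$, and~\eqref{eq:betti} follows by counting
dimensions.
\end{proof}

\begin{example}
Let $\Lambda$ be the Cartesian product of $\NN^{k-1}$ with the $1$-graph that has one vertex and
$r \ge 1$ edges. Then $X_\Lambda$ is the product of a $(k-1)$-torus with a wedge of $r$ circles, and
equality holds in~\eqref{eq:betti} for every $j$. So the bounds are sharp for all values of $k$ and
$b_1$.
\end{example}

\section{Direct products as fundamental groups}\label{sec:products}

The goal of this section is the following realization theorem.

\begin{thm}\label{thm:products}
Let $k \ge 2$, and let $H_1, \dots, H_k$ be finitely presented groups with infinite abelianization.
Then $H_1 \times \dots \times H_k$ is the fundamental group of a finite $k$-graph $\Lambda$ with one
vertex. We can choose $\Lambda$ so that $C^*(\Lambda)$ is simple.
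\end{thm}

A Cartesian product of $1$-graphs gives only a product of free groups. To impose relations on one
factor, we let two colors carry its generators, as in the flip $2$-graphs of \cite{DY}, and then
alter a few of the commuting squares. The next lemma provides the alterations.

\begin{lem}\label{lem:presentation}
Let $H$ be a finitely presented group with infinite abelianization. For every sufficiently large
integer $N$ there are a set $S$ with $N$ elements and a permutation $\tau$ of $S \times S$ such that
\begin{enumerate}
\item $H \cong \langle S \mid st = s't' \text{ whenever } \tau(s,t) = (s',t') \rangle$; and
\item if $\alpha$ and $\beta$ are functions on $S$ such that $\alpha(s) = \beta(t)$ for every fixed
    point $(s,t)$ of $\tau$, then $\alpha$ and $\beta$ are constant and equal.
\end{enumerate}
Moreover, every $t \in S$ is the second coordinate of a fixed point of $\tau$.
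\end{lem}
\begin{proof}
Choose a surjection $\varphi : H \to \ZZ$, and a finite presentation on generators
$z, x_1, \dots, x_r$ with $\varphi(z) = 1$ and $\varphi(x_i) = 0$. Each relator has exponent sum zero
in $z$, so is freely equal to a product of words $z^j x_i^{\pm1} z^{-j}$. Introduce new generators
for the identity, for these words (with $|j|$ up to the largest value that occurs), and for the
partial products of the relators. This gives a finite presentation on a set $\{z\} \cup Y$, in which
some $y_0 \in Y$ represents the identity and each relation has the form $xy = w$ or $zx = yz$ with
$x, y, w \in Y$.

Let $S_0$ consist of symbols $a_y$ and $b_y$ for $y \in Y$, standing for $yz$ and $zy$, and put
$a = a_{y_0}$ and $b = b_{y_0}$. Impose the relations $aa = ba$ and $b_y a = b a_y$, together with
\[
b_x a_y = b_w a \text{ for each relation } xy = w, \qquad
b_x a = a_y a \text{ for each relation } zx = yz.
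\]
These hold in $H$. Conversely, in the group that they present, put $z = a$ and $y = a_y a\inv$. Then
$y_0 = 1$ and $b_y = zy$, and the displayed relations become the original ones. So this group is
$H$. We can enlarge $S_0$ at will by adding generators $c$ with relations $ca = aa$, and so may
assume that $|S_0| = N - 2$.

Let $S = S_0 \sqcup \{p, q\}$, where $p$ and $q$ both stand for $z$. Partition the set
$D = (S_0 \times S_0) \cup \{(p,a), (q,b)\}$ according to the product of the two coordinates in $H$.
Let $\tau$ permute each class cyclically, and fix every pair outside $D$. The relations in~(1) hold
in $H$. They imply the defining relations above, as well as $pa = aa$ and $qb = ab$. This
proves~(1). The fixed points of $\tau$ include $(s,p)$ for all $s$, the pairs $(p,t)$ for
$t \ne a$, and $(q,a)$. This gives~(2) and the final assertion.
\end{proof}

Below, \emph{fixed pair} means a fixed point of the relevant permutation. Recall from
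\cite[Section~6]{KP} that for finite sets $E$ and $F$, every bijection $E \times F \to F \times E$ is
the factorization rule of a unique one-vertex $2$-graph.

\begin{prop}\label{prop:two}
Let $(S_1, \tau_1)$ and $(S_2, \tau_2)$ be as in Lemma~\ref{lem:presentation} for groups $H_1$ and
$H_2$. Then there is a one-vertex $2$-graph with fundamental group $H_1 \times H_2$ which has
$|S_1||S_2|$ edges of color~$1$ and $|S_1||S_2|^2$ edges of color~$2$.
\end{prop}
\begin{proof}
Take edges $e(s,t)$ of color~$1$ and $f(s,t,t')$ of color~$2$, where $s \in S_1$ and $t, t' \in S_2$.
Writing $\tau_1(s,s') = (\bar s, \bar s')$ and $\tau_2(t,t') = (\bar t, \bar t')$, use the
factorization rule
\begin{equation}\label{eq:rule}
e(s,t)\, f(s',t',t'') = f(\bar s, \bar t, \bar t')\, e(\bar s', t'').
\end{equation}
Let $G$ be the fundamental group. When $(s,s')$ and $(t,t')$ are fixed pairs, \eqref{eq:rule} says
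that
\[
e(s,t)\inv f(s,t,t') = f(s',t',t'')\, e(s',t'')\inv
\]
in $G$. By property~(2) of $\tau_1$, neither side depends on $s$ or $s'$. The left side does not
involve $t''$, and the right side does not involve $t$. So the common value $y(t')$ depends only on
$t'$, and it is defined for every $t'$. Thus $f(s,t,t') = y(t)e(s,t')$ for all $s, t, t'$, while
$f(s,t,t') = e(s,t)y(t')$ when $(t,t')$ is a fixed pair. For fixed pairs we therefore have
\[
y(t)\inv e(s,t) = e(s,t')\, y(t')\inv.
\]
By property~(2) of $\tau_2$, there are elements $x(s)$ such that $e(s,t) = y(t)x(s) = x(s)y(t)$ for
all $s$ and $t$.

So the $x(s)$ commute with the $y(t)$, together they generate $G$, and~\eqref{eq:rule} becomes
\[
x(s)x(s')\, y(t)y(t') = x(\bar s)x(\bar s')\, y(\bar t)y(\bar t').
\]
Taking $(t,t')$ to be a fixed pair shows that the $x(s)$ satisfy the relations of $H_1$. Likewise the
$y(t)$ satisfy those of $H_2$. We obtain a surjection $H_1 \times H_2 \to G$. The formulas
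$e(s,t) \mapsto (s,t)$ and $f(s,t,t') \mapsto (s,tt')$ respect~\eqref{eq:rule}, and define a left
inverse for it.
\end{proof}

\begin{prop}\label{prop:step}
Let $\Lambda$ be a finite one-vertex $k$-graph with edges of every color, and let $(S, \tau)$ be as
in Lemma~\ref{lem:presentation} for a group $H$. Then there is a one-vertex $(k+1)$-graph $\Lambda'$
with $\pi_1(\Lambda') \cong \pi_1(\Lambda) \times H$. It has $|S||\Lambda^{e_1}|$ edges of color~$1$,
it has $|\Lambda^{e_i}|$ edges of color $i$ for $2 \le i \le k$, and it has $|S|$ edges of color
$k+1$.
\end{prop}
\begin{proof}
Let $\Theta$ be the one-vertex $2$-graph with edges $p(s)$ of color~$1$ and $q(s)$ of color~$2$ for
$s \in S$, in which $p(s)q(t) = q(s')p(t')$ whenever $\tau(s,t) = (s',t')$. Let
\[
\Lambda' = \{(\lambda, \theta) \in \Lambda \times \Theta : d(\lambda)_1 = d(\theta)_1\},
\qquad d(\lambda, \theta) = (d(\lambda), d(\theta)_2).
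\]
This monoid inherits unique factorization from $\Lambda$ and $\Theta$, so is a $(k+1)$-graph. Its
edges of color~$1$ are the pairs $e(a,s) = (a, p(s))$ with $a \in \Lambda^{e_1}$. Its other edges are
the edges $b$ of $\Lambda$ of colors $2, \dots, k$, and the $q(s)$. Its commuting squares are those
of $\Lambda$ that do not involve color~$1$, together with
\begin{align*}
b\, q(s) &= q(s)\, b, \\
e(a,s)\, b &= b'\, e(a',s) &&\text{whenever } ab = b'a' \text{ in } \Lambda, \\
e(a,s)\, q(t) &= q(s')\, e(a,t') &&\text{whenever } \tau(s,t) = (s',t').
\end{align*}
For a fixed pair $(s,t)$ the last relation says that $q(s)\inv e(a,s) = e(a,t)q(t)\inv$ in
$\pi_1(\Lambda')$. So there are elements $x(a)$ with $e(a,s) = q(s)x(a) = x(a)q(s)$ for all $s$. The
last two families of relations now become $x(a)b = b'x(a')$ and $q(s)q(t) = q(s')q(t')$. Hence there
is a surjection $\pi_1(\Lambda) \times H \to \pi_1(\Lambda')$. The formulas $e(a,s) \mapsto ([a], s)$,
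$b \mapsto ([b], 1)$ and $q(s) \mapsto (1,s)$ define a left inverse for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Apply Lemma~\ref{lem:presentation} to each $H_i$, choosing the sizes $N_i$ to be distinct primes.
Then apply Proposition~\ref{prop:two} once and Proposition~\ref{prop:step} $k-2$ times. The resulting
$k$-graph $\Lambda$ has the required fundamental group, and
\[
|\Lambda^n| = N_1^{n_1 + n_2} N_2^{n_1 + 2n_2} \prod_{i \ge 3} N_i^{n_1 + n_i}.
\]
This number determines $n$. Since $\sigma^n$ is $|\Lambda^n|$-to-one on infinite paths, distinct $n$
give distinct shifts. As $\Lambda$ has one vertex, it follows that $\Lambda$ is cofinal and has no
local periodicity. So $C^*(\Lambda)$ is simple by \cite[Theorem~3.1]{RoS}.
\end{proof}

\section{Rank rigidity}\label{sec:rigidity}

We now combine Sections \ref{sec:tori} and~\ref{sec:products}. Throughout this section $k \ge 2$.

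\begin{defn}\label{def:rank one}
We say that a group has \emph{rank one} if it is of one of the following three types:
\begin{enumerate}
\item a non-elementary convergence group;
\item a group acting on a tree $T$ with no finite orbit in $T \cup \partial T$, so that the pointwise
    stabilizer of each line is finite;
\item a right-angled Artin group whose graph is nonempty and is not a nontrivial join.
\end{enumerate}
\end{defn}

Type~(1) includes all non-elementary relatively hyperbolic groups, and type~(3) includes $\ZZ$.

\begin{thm}\label{thm:rigidity}
Let $G = H_0 \times H_1 \times \dots \times H_m$ be finitely presented. Suppose that $H_0$ has finite
abelianization, and that each of $H_1, \dots, H_m$ has rank one and infinite abelianization. Then the
following are equivalent:
\begin{enumerate}
\item $G$ is a $k$-graph group;
\item $G$ is the fundamental group of a finite one-vertex $k$-graph with simple $C^*$-algebra;
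\item $m \ge k$.
\end{enumerate}
\end{thm}
\begin{proof}
If (3) holds, collect the factors into $k$ groups with infinite abelianization and apply
Theorem~\ref{thm:products}. The resulting $k$-graph has edges of every color, so (1) and~(2) both
hold. In~(2), as always, we require edges of every color, so (2) implies~(1).

Suppose that $G = \pi_1(\Lambda, u)$ with $\Lambda$ finite and strongly connected. We apply
Proposition~\ref{prop:generic} to the following data. For a factor of type (1) or~(2), take the
projection of $G$ onto that factor, with its given action. For a factor of type~(3), take the
exponent sums of all of its standard generators. Let $\gamma = (\gamma_0, \dots, \gamma_m) \in P$ be
the resulting element.

For $i \ge 1$ the centralizer of $\gamma_i$ in $H_i$ is virtually cyclic. In type~(1) this is because
$\gamma_i$ is loxodromic. In type~(2) the centralizer acts on the axis of $\gamma_i$ by translations,
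with finite kernel. In type~(3), no exponent sum of $\gamma_i$ is zero, so Servatius' theorem
applies.

Let $A \cong \ZZ^k$ contain $\gamma$, as in Proposition~\ref{prop:torus}, and let $A_i$ be its
projection to $H_i$. Then $\delta(A) \subseteq \sum_i \delta(A_i)$. We have $\delta(H_0) = 0$, and
$\delta(A_i)$ has rank at most one for $i \ge 1$, since $A_i$ centralizes $\gamma_i$. As $\delta(A)$
has rank $k$, we conclude that $k \le m$.
\end{proof}

\begin{cor}\label{cor:raag}
The right-angled Artin group $A_\Delta$ is a $k$-graph group if and only if $\Delta$ is a join of $k$
nonempty graphs.
\end{cor}

\begin{example}
Every closed surface is the realization of a $2$-graph \cite{KPSW}. But the torus is the only closed
surface whose fundamental group is a $k$-graph group for some $k \ge 2$. Indeed, the sphere, the
projective plane and the Klein bottle have $b_1 \le 1$, and hyperbolic surfaces are excluded by
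Theorem~\ref{thm:rigidity}.
\end{example}

\subsection{Special groups}

Let $\widetilde{S}_\Delta$ denote the universal cover of the Salvetti complex of $A_\Delta$. Call a
group \emph{compact special} if it embeds in some $A_\Delta$ so as to act cocompactly on a convex
subcomplex of $\widetilde{S}_\Delta$. By \cite{HW}, a group is virtually of this form precisely when
it is virtually the fundamental group of a compact special cube complex. Here the product
decomposition is no longer a hypothesis, but part of the conclusion.

\begin{thm}\label{thm:special}
Let $G$ be a virtually compact special group. Then $G$ has a finite-index subgroup which is a
$k$-graph group if and only if $G$ has a finite-index subgroup which is a direct product of $k$
infinite groups.
\end{thm}
\begin{proof}
Suppose that $K_1 \times \dots \times K_k$ has finite index in $G$, with each $K_i$ infinite.
Shrinking each $K_i$ to a finite-index subgroup, we may assume that it embeds in a right-angled
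Artin group. Such groups are residually torsion-free nilpotent \cite{DK}, and $K_i$ is finitely
presented because $G$ is. So $K_i$ has infinite abelianization, and Theorem~\ref{thm:products}
applies.

For the converse, Lemma~\ref{lem:finite index} allows us to pass freely to subgroups of finite index.
So we may assume that $G$ is a $k$-graph group, that $G \le A_\Delta$, and that $G$ acts cocompactly
on a convex subcomplex $C$ of $\widetilde{S}_\Delta$. Choose $\Delta$ with as few vertices as
possible.

For a vertex $v$ of $\Delta$, the group $A_\Delta$ is an HNN extension of
$A_{\Delta \setminus \{v\}}$ with stable letter $v$. Let $T_v$ be the Bass--Serre tree. If $G$ fixed a
vertex of $T_v$, then after conjugating we would have $G \le A_{\Delta \setminus \{v\}}$. The
nearest-point projection of $C$ to $\widetilde{S}_{\Delta \setminus \{v\}}$ would then be a convex
subcomplex on which $G$ acts cocompactly, contrary to the choice of $\Delta$. So $G$ fixes no vertex
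of $T_v$, and hence has no finite orbit of vertices.

After passing to a subgroup of finite index, we may assume for each $v$ that $G$ either fixes an end
of $T_v$ or has no finite orbit in $T_v \cup \partial T_v$. In the first case, signed translation
length towards the fixed end is a homomorphism $G \to \ZZ$. Its kernel consists of the elements that
have a fixed vertex, so it is nonzero by Corollary~\ref{cor:trees}. Proposition~\ref{prop:generic}
therefore gives $\gamma \in P$ which is hyperbolic on every $T_v$. Thus $\gamma$ is not conjugate
into any $A_{\Delta \setminus \{v\}}$.

Write $\Delta = \Delta_1 * \dots * \Delta_m$, where no $\Delta_i$ is a nontrivial join. By Servatius'
theorem the centralizer of $\gamma$ in $A_\Delta$ is isomorphic to $\ZZ^m$. By
Proposition~\ref{prop:torus} it contains $\ZZ^k$, so $m \ge k$.

Let $G_i$ be the projection of $G$ to $A_{\Delta_i}$. It contains the nontrivial projection of
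$\gamma$, so is infinite. A convex subcomplex of
$\widetilde{S}_\Delta = \prod_i \widetilde{S}_{\Delta_i}$ is a product, so $C = \prod_i C_i$, and $G_i$
preserves $C_i$. Hence $\prod_i G_i$ acts freely on the vertices of $C$. Its subgroup $G$ has
finitely many orbits there, and so has finite index. It follows that $\prod_i (G \cap G_i)$ is a
finite-index subgroup of $G$ with $m \ge k$ infinite factors.
\end{proof}

\subsection{Three-manifolds}

We refer to \cite{AFW} for geometrization and for the standard facts about $3$-manifolds used below.

\begin{thm}\label{thm:3manifold}
Let $M$ be a closed connected orientable $3$-manifold. Then $\pi_1(M)$ is a $k$-graph group if and
only if $b_1(M) \ge k$ and the center of $\pi_1(M)$ spans a subspace of dimension at least $k-1$ in
$H_1(M; \QQ)$.
\end{thm}
\begin{proof}
Put $G = \pi_1(M)$, and suppose that the two conditions hold. Choose a central subgroup
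$Z \cong \ZZ^{k-1}$ and a homomorphism $\psi : G \to \ZZ^{k-1}$ that is injective on $Z$. The quotient
map and $\psi$ embed $G$ in $(G/Z) \times \ZZ^{k-1}$ with finite index. The group $G/Z$ is finitely
presented and has first Betti number $b_1(M) - k + 1 \ge 1$. So $G$ is a $k$-graph group by
Theorem~\ref{thm:products} and Lemma~\ref{lem:finite index}.

Conversely, let $G$ be a $k$-graph group. Then $b_1(M) \ge k$ and $G$ contains $\ZZ^2$. By
Corollary~\ref{cor:trees}, $G$ is not a nontrivial free product, so $M$ is irreducible. Unless $M$ is
finitely covered by a torus bundle, the action of $G$ on its JSJ tree is acylindrical
\cite[Lemma~2.4]{WZ}, and then the JSJ decomposition is trivial by Corollary~\ref{cor:trees}. In
either case $M$ is geometric. The geometries $S^3$, $S^2 \times \RR$ and $\mathbb{H}^3$ are excluded
because $G$ contains $\ZZ^2$, and Sol is excluded because $b_1(M) \ge 2$.

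If $M$ is a Nil manifold, then $G$ has a finite-index subgroup which is a central extension of
$\ZZ^2$ by $\ZZ$ with nonzero Euler class. The center of this subgroup is killed by $\delta$, and
meets every abelian subgroup of rank two nontrivially. This contradicts
Proposition~\ref{prop:torus}.

If $M$ is flat, then the translations fixed by the holonomy are central and span $H_1(M; \QQ)$, so
the conditions hold.

In the two remaining geometries, $G$ has an infinite cyclic normal subgroup $\langle z \rangle$ whose
quotient acts properly and cocompactly on the hyperbolic plane. By Proposition~\ref{prop:generic},
some $\gamma \in P$ has loxodromic image in this quotient. The group $A \cong \ZZ^k$ of
Proposition~\ref{prop:torus} then has virtually cyclic image. So $k = 2$, and $A$ contains a nonzero
power of $z$. Since $\delta$ is injective on $A$, we have $\delta(z) \ne 0$. Hence $z$ is nonzero in
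$H_1(M; \QQ)$ and is not conjugate to $z\inv$, so it is central.
\end{proof}

\begin{rmk}\label{rmk:limits}
Some hypothesis on $G$ is needed to obtain a product decomposition. A bireversible automaton defines
a one-vertex $2$-graph, and if the automaton generates an infinite group, then the fundamental group
of this $2$-graph is an irreducible lattice in a product of two trees (see \cite{BK, Wise}). A
description of all $k$-graph groups would have to include these, and we have none to offer. We also
do not know whether ``rank one'' in Theorem~\ref{thm:rigidity} can be widened to include all
acylindrically hyperbolic groups. Our proof does not extend, because for a general hyperbolic space
we cannot exclude that the semigroup $P$ has bounded orbits while $G$ does not.
\end{rmk}

\end{document}
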